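# Stochastically-induced bistability in the Togashi–Kaneko autocatalytic cycle

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Togashi–Kaneko network is a cycle of four autocatalytic species that exchange molecules with a reservoir. Its rate equation has a globally attracting equilibrium. In simulations with slow exchange, however, the stochastic model alternates between two patterns, each of which lacks two species. We prove that this switching occurs and find its rate. Let $V$ be the volume and $D$ the exchange rate, and let $DV\to0$ faster than every power of $1/\log V$. Then the residence times are asymptotically independent and exponential, with mean $2(1-e^{-2})D^{-1}\log V$. We also find the limit of the stationary distribution, and show that within a pattern the smaller concentration follows a Feller diffusion. The logarithm appears because this diffusion is exactly critical for extinction.

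## 1. Introduction

A reaction system in a cell can alternate between two long-lived compositions even when its rate equation has a single equilibrium (Samoilov et al. [14], Bishop and Qian [4]). The two states are then produced by the noise. One would like to know where they lie and how long they last.

McSweeney and Popovic [13] answered these questions for two species linked by a conservation law. They showed that a sufficiently fast unbiased mechanism holds the system at the ends of its one-dimensional state space. A switch occurs when a molecule of the missing species appears and takes over.

The standard example with more species is due to Togashi and Kaneko [15]. Four species form a cycle, each converts its predecessor into itself, and all are exchanged slowly with a reservoir. In simulations the system spends long periods with only species 1 and 3 present, and then long periods with only species 2 and 4. They attributed these transitions to the discreteness of molecules.

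Biancalani et al. [2] studied this switching through a formal diffusion approximation; see Worsfold et al. [16] for recent reductions of stochastic differential equations to switching processes. Bibbona et al. [3] proved geometric ergodicity for a family containing the cycle. They found the stationary distribution for symmetric networks in which all species catalyze each other, and Gallinger and Popovic [9] considered asymmetric rates. Fan et al. [8] analyzed a constrained Langevin approximation. Kim and Seo [11] proved metastability for nonreversible inclusion processes, which have the same quadratic interaction but condense on single sites. To our knowledge, neither the switching law nor the limiting stationary distribution has been established for the original four-species cycle.

The cycle differs from the setting of [13] in two ways. Each pattern is a continuum of states. Also, a molecule of a missing species can start a macroscopic outbreak with probability of order one, and yet the outbreak returns the system to the same pattern.

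### 1.1. Outline of results

We first show that the stationary distribution concentrates at the deterministic equilibrium exactly when $DV\to\infty$, and that it concentrates on the two patterns when $DV\to0$. Our main result, Theorem 2.1, describes the second regime, apart from a logarithmic window at its edge. Three time-scales are involved.

1. On the scale $1/(DV)$, outbreaks interchange the amounts of the two species that are present.
2. On the scale $1/D$, the errors of these interchanges accumulate. The smaller concentration solves $dS=(1-S)\,dt+\sqrt{2S}\,dW$, with reflection at $2$.
3. On the scale $D^{-1}\log V$, the pattern becomes a two-state Markov chain.

The diffusion never reaches $0$, but it is on the borderline of doing so. It needs a time of order $\log V$ to fall to the level $1/V$ of single molecules, where the pattern can be lost.

The proof uses the products $x_1x_3$ and $x_2x_4$, which are known invariants of four-species cyclic competition (Case et al. [6]). We average with perturbed test functions, as in Kang et al. [10]. Our use of discounted functionals is in the spirit of Landim et al. [12]. The main difficulty is that outbreaks can overlap, and an overlap can last for very many cycles. Section 3 controls these overlaps, and Section 4 proves the theorem.

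## 2. Description of the process

### 2.1. Stochastic model for reaction dynamics

Indices are taken modulo 4, and $V$ is a positive integer. The network is
$$A_i+A_{i+1}\to2A_{i+1},\qquad \emptyset\to A_i,\qquad A_i\to\emptyset,\qquad i=1,\dots,4.$$
In state $n\in\mathbb Z_+^4$ these transitions have rates $n_in_{i+1}/V$, $DV$ and $Dn_i$. We call the first kind *reactions* and the other two *exchange events*. The rate equation is
$$\dot x_i=x_i(x_{i-1}-x_{i+1})+D(1-x_i).$$
Along its solutions $\sum_i(x_i-\log x_i)$ has derivative $-D\sum_i(1-x_i)^2/x_i$, so they converge to $(1,1,1,1)$.

**From now on time is measured in units of $1/D$.** With $\lambda=DV$, the process $X$ has generator $\mathcal L=\lambda^{-1}\mathcal L_0+\mathcal L_1$, where
$$\mathcal L_0f=\sum_in_in_{i+1}\nabla_if,\qquad \nabla_if=f(n-e_i+e_{i+1})-f(n),$$
$$\mathcal L_1f=\sum_i\Big(V[f(n+e_i)-f(n)]+n_i[f(n-e_i)-f(n)]\Big).$$
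Write $\Gamma(f,g)=\sum_in_in_{i+1}\nabla_if\,\nabla_ig$ and $\Gamma(f)=\Gamma(f,f)$. Then $\mathcal L_0(fg)=f\mathcal L_0g+g\mathcal L_0f+\Gamma(f,g)$.

The total $|X|$ is an $M/M/\infty$ queue. Hence $X$ has a unique stationary distribution $\pi$. It is invariant under rotation of the indices, and under it $|X|$ is Poisson with mean $4V$. If $|X(0)|\le5V$, then Doob's inequality on unit time intervals, applied to the martingale $e^t(|X(t)|-4V)$, gives
$$\mathbf P\Big[\sup_{t\le\log^2V}\big||X(t)|-4V-(|X(0)|-4V)e^{-t}\big|>V^{3/5}\Big]\le CV^{-1/5}\log^2V.\tag{1}$$

We use the following functions of the state:
$$u=n_1+n_3,\quad v=n_2+n_4,\quad R=uv,\quad M=n_1n_3,\quad Y=n_2n_4,\quad Z=\min(M,Y).$$
Here $R$ is the total jump rate of $\mathcal L_0$. Direct calculation gives
$$\mathcal L_0M=\mathcal L_0Y=0,\qquad\Gamma(M)=MR,\qquad\Gamma(Y)=YR,\qquad\Gamma(M,Y)=-4MY,\tag{2}$$
$$\mathcal LM=Vu-2M,\qquad\mathcal LY=Vv-2Y,\qquad\mathcal L(MY)=V(uY+vM)-4(1+\lambda^{-1})MY.\tag{3}$$

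### 2.2. Possible qualitative behaviors

The two *patterns* are the segments
$$\{(2+\xi,0,2-\xi,0):|\xi|\le2\}\quad\text{and}\quad\{(0,2+\xi,0,2-\xi):|\xi|\le2\}.$$
Let $\pi_V$ be the law of $X/V$ under $\pi$. All limits are taken as $V\to\infty$, with $D=D_V$.

**Proposition 2.1.** *The laws $\pi_V$ converge to the point mass at $(1,1,1,1)$ if and only if $\lambda\to\infty$. If $\lambda\to0$, every limit point of $\pi_V$ is supported on the two patterns.*

*Proof.* Let $H(k)=\sum_{j\le k}1/j$. Then
$$\mathcal L\sum_iH(n_i)\ge\Big(V-\frac{|n|}\lambda\Big)\sum_i\frac1{n_i+1}-4.$$
If $\lambda\to\infty$, stationarity and Fatou's lemma show that $\sum_i1/x_i$ has mean at most 4 under any limit point. Since $\sum_ix_i=4$, this forces $x=(1,1,1,1)$.

By (3),
$$4(1+\lambda)\mathbf E_\pi[MY]=\lambda V\,\mathbf E_\pi[uY+vM].$$
If $\pi_V$ converged to the point mass along a sequence with $\lambda$ bounded, this would give $4+4\lambda=4\lambda+o(1)$, which is false.

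If $\lambda\to0$, the same identity shows that a limit point is supported on the faces $\{x_j=0\}$. It is invariant under the flow $\dot x_i=x_i(x_{i-1}-x_{i+1})$, because $D\mathcal L$ converges to this vector field on smooth test functions. Each face is invariant, and on $\{x_j=0\}$ the function $2x_{j+1}+x_{j+2}$ has derivative $-(x_1+x_3)(x_2+x_4)$. This product therefore vanishes almost everywhere. ∎

Call a sequence *negligible* if it is $o((\log V)^{-p})$ for every $p$. Put
$$m=\frac{M+Y}{V^2},\qquad y=\sqrt{(4-m)_+},\qquad s=2-y.$$
On a pattern, $s$ is the smaller of the two concentrations.

Let $T_0=0$. Let $T_{j+1}$ be the first time after $T_j$ at which $X_2X_4\ge V^2/2$ if $j$ is even, and at which $X_1X_3\ge V^2/2$ if $j$ is odd. Let $\nu(t)$ be the number of $j\ge1$ with $T_j\le t$.

**Theorem 2.1.** *Suppose that $\lambda=DV$ is negligible. Let $X(0)=(n_1,0,n_3,0)$ with $n_1+n_3=4V$ and $n_1n_3\ge V^2/2$, and put*
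$$\theta=2(1-e^{-2})\log V.$$

*(i) The variables $(T_{j+1}-T_j)/\theta$, $j\ge0$, converge in law to independent exponential variables of mean 1, and $\mathbf ET_1/\theta\to1$. For each $t>0$,*
$$\frac1\theta\int_0^{t\theta}\Big|\frac{u-v}{4V}(X(r))-(-1)^{\nu(r)}\Big|\,dr\to0\quad\text{in probability.}$$

*(ii) If $s(X(0))$ converges, then $s(X(\cdot))$ converges in law, in the Skorokhod topology, to the diffusion on $[0,2]$ with generator*
$$\mathcal Ag=sg''+(1-s)g',\qquad g'(2)=0.$$

*(iii) The laws $\pi_V$ converge to the law that has density*
$$\frac{e^{|\xi|}}{4(e^2-1)},\qquad-2\le\xi\le2,$$
*on each of the two patterns.*

In the original time units the mean switching time is $\theta/D$. The hypothesis holds, for example, when $D=V^{-\beta}$ with any $\beta>1$. We assume it for the rest of the paper.

## 3. Averaging over fast autocatalysis

### 3.1. A single outbreak

Call a state *resting* if $R=0$ and *full* if $Z>0$. Denote these sets by $\mathcal Q$ and $\mathcal F$. Let $\mathbf E^0$ and $\mathbf P^0$ refer to the chain with generator $\mathcal L_0$.

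If $n_j=0$, then under this chain $n_j$ stays zero and every reaction lowers $2n_{j+1}+n_{j+2}$ by one. So from a state that is not full, the chain comes to rest after $J\le2|n|$ reactions. Let $m^*$ be the final value of $m$.

**Lemma 3.1.** *Let $n\notin\mathcal F$ and $3V\le|n|\le5V$.*

*(a) We have $\mathbf E^0m^*=m$ and, with absolute constants,*
$$\mathbf E^0(m^*-m)^2=\frac{m\,\mathbf E^0J}{V^2}+O(V^{-3/2}m^{1/2}),\qquad\mathbf E^0(m^*-m)^4\le\frac{C(m+V^{-1})^2}{V^2}.$$

*(b) Fix $c>0$. If $n=(n_1,1,n_3,0)$ with $n_1,n_3\ge1$ and $|n_1-n_3|\ge cV$, then*
$$\mathbf E^0J=2(n_1-n_3)_+^2/n_1+O(V^{3/4}).$$

*Proof.* Rotate so that $n_4=0$. A reaction lowers $n_1$ with probability $n_1/u$ and raises $n_3$ with probability $n_3/u$. Let $M_j$ be the value of $M$ after $j\wedge J$ reactions. It is a martingale with increments at most $5V$, and its conditional variance at step $j<J$ is $M_j$. Therefore
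$$\mathbf E^0(M_J-M_0)^2=\mathbf E^0\sum_{j<J}M_j\le10VM_0.$$
By Doob's inequality, replacing each $M_j$ by $M_0$ in the sum costs $O(V^{3/2}M_0^{1/2})$. Burkholder's inequality [5] gives
$$\mathbf E^0(M_J-M_0)^4\le C\,\mathbf E^0\Big(\sum_{j<J}M_j\Big)^2+C\,\mathbf E^0\sum_{j<J}(M_{j+1}-M_j)^4\le C(V^2M_0^2+V^3M_0).$$
This proves (a).

For (b), put $d=n_1-n_3$. Every reaction lowers $n_1-n_3$ by one, and at the end $u=|n|$. Hence $(d-J)^2=|n|^2-4M_J$, that is,
$$J(J-2d)=2|n|-1-4(M_J-M_0).$$
Since $\max(J,|J-2d|)\ge|d|$, we get $\mathbf E^0\min(J,|J-2d|)\le CV^{1/2}$. This settles the case $d<0$.

For $d>0$ the same bound gives
$$\mathbf E^0J=2d\,\mathbf P^0[J>d]+O(V^{1/2}),\qquad\mathbf P^0[V^{3/4}<J\le d]=O(V^{-1/4}).$$
Let $p=n_1/(n_1+n_3)$, which is bounded away from $1/2$. During the first $V^{3/4}$ reactions, $n_2$ steps up with probability between $p-CV^{-1/4}$ and $p$. Comparison with the two corresponding simple random walks gives $\mathbf P^0[J\le V^{3/4}]=n_3/n_1+O(V^{-1/4})$. ∎

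### 3.2. Overlapping outbreaks

Let $K\ge3$ be a large absolute constant, to be chosen in Lemmas 3.2 and 4.1. Put
$$z=K+\frac{mV}4,\qquad w=\frac1z.$$
At a resting state with small $m$, the quantity $z-K$ is close to the smaller molecule count. Let $\zeta$ be the exit time from
$$\mathcal G=\big\{n:\ \big||n|-4V\big|\le V^{2/3},\ \ Z\le Vz/\log^3V\big\}.$$
From a state in $\mathcal G$, any jump changes $z$ by at most $5/4$. By (2), with absolute constants,
$$\mathcal L_0z=0,\qquad\Gamma(z)\le\frac{zR}{4V},\qquad|\mathcal L_0w|\le\frac{Cw^2R}V,\qquad\Gamma(w)\le\frac{Cw^3R}V.\tag{4}$$

Outbreaks are slow near $m=4$, where the two species present have equal amounts. We will treat this region with linear test functions. Fix $\delta\in(0,1]$. Take a smooth function $\chi(m)\in[0,1]$ that equals 1 for $m\le4-\delta^2/2$ and 0 for $m\ge4-\delta^2/3$. Put
$$\mathcal B=\{R>0,\ m\le4-\delta^2/4\}.$$
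Constants may depend on $K$ and $\delta$ unless they are called absolute.

A sequence of initial states is *admissible* if
$$|n|-4V=o(V^{2/3}),\qquad\max(M,Y)\ge V^2/2,\qquad Z/V^2\text{ is negligible.}$$
We start from such states. Let $\tau\le\zeta$ be a stopping time of finite mean, possibly involving an independent random time. Integrands are evaluated at $X(t)$. Define
$$I=\mathbf E\int_0^\tau Vw\,dt,\qquad I_{\mathcal B}=\mathbf E\int_0^\tau Vw\,1_{\mathcal B}\,dt,$$
$$I_R=\mathbf E\int_0^\tau\frac{wR}{\lambda V}\,dt,\qquad I_{\mathcal F}=\mathbf E\int_0^\tau\frac{wR}{\lambda V}1_{\mathcal F}\,dt.$$
These are finite, and $\mathbf E\tau\le CI$. Let $I_{\rm ex}$ be the expected sum of $w\chi$, evaluated after the jump, over the reactions up to time $\tau$ that leave $\mathcal F$. Finally, put
$$\phi(x)=x\log(100V^2/x),\qquad\Theta=w\,\phi(Z)/V.$$
On the relevant range $\phi$ is increasing and $\phi(x)\ge x$. On the integers it has Lipschitz constant $C\log V$.

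The letter $\eta$ denotes a negligible sequence. It may change from line to line and may depend on the initial states, but not on $\tau$.

**Lemma 3.2.** *If $K$ is large enough, then*
$$I_{\mathcal B}+I_{\mathcal F}+I_{\rm ex}+\mathbf E\,\Theta(X(\tau))\le\eta\,(1+I).$$

*Proof.* We apply Dynkin's formula to four functions. Exchange events have total rate at most $9V$.

*Step 1: the number of reactions.* Let $\psi=10V$ on $\mathcal F$, and let $\psi=\min_{j:n_j=0}(2n_{j+1}+n_{j+2})$ elsewhere. No reaction raises $\psi$, and a reaction from outside $\mathcal F$ lowers it by at least one. By (4), with an absolute constant $C$,
$$\mathcal L_0(w\psi)\le-\tfrac12wR\,1_{\mathcal F^c}+CwR/K.$$
Take $K\ge4C$. Since $|\mathcal L_1(w\psi)|\le CV^2w$, Dynkin's formula for $w\psi/V$ gives
$$I_R\le C(1+I+I_{\mathcal F}).\tag{5}$$

*Step 2: the time spent in $\mathcal B$.* Put $\Lambda=\lambda^{-1/4}$ and
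$$U=\frac1V\sum_i(n_{i+1}-n_{i-1})\log(1+n_i/\Lambda),$$
so that $|U|\le C\log V$. We have
$$\mathcal L_0\log(1+n_i/\Lambda)=\frac{n_i}{n_i+\Lambda}\big(n_{i-1}-n_{i+1}+O(V/\Lambda)\big).$$
A reaction changes each prefactor $n_{i+1}-n_{i-1}$ by one. Thus
$$\mathcal L_0U\le-\frac1{2V}\sum_i\frac{n_i}{n_i+\Lambda}(n_{i-1}-n_{i+1})^2+\frac{CV}{\Lambda^2}+\frac{CR\log V}V.$$

Consider a state in $\mathcal B\cap\mathcal G$. Either $R\ge cV^2$, or, after a rotation, $0<v\le\delta^2V/20$. In the second case $(n_1-n_3)^2=u^2-4M\ge\delta^2V^2/2$, and one of $n_2,n_4$ is positive. In both cases,
$$\mathcal L_0U\le-\frac{cV}\Lambda1_{\mathcal B}+\frac{CV}{\Lambda^2}+\frac{CR\log V}V,$$
and this bound also holds on the rest of $\mathcal G$.

Next, $\Gamma(U)\le CV/\Lambda+CR/V$. By (4) and the Cauchy–Schwarz inequality,
$$|\Gamma(w,U)|\le Cw\big(\Lambda R/V+V/\Lambda^2\big).$$
Also $|U\mathcal L_0w|\le CwR\log V/V$ and $|\mathcal L_1(wU)|\le CVw\log V$. Dynkin's formula for $wU$, multiplied by $\lambda\Lambda$, now gives
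$$I_{\mathcal B}\le C\log V\,\big(I/\Lambda+\Lambda^2\lambda I_R+\Lambda\lambda(1+I)\big)\le C\lambda^{1/4}\log V\,(1+I+I_R).\tag{6}$$

*Step 3: reactions in full states.* Outside $\mathcal F$ we have $\mathcal L_0\Theta=0$. Take a state in $\mathcal F\cap\mathcal G$ and rotate so that $Z=Y$. A reaction changes $Y$ by at most $Y$, and $\phi''(x)=-1/x$. So (2) gives $\mathcal L_0\phi(Y)\le-R/4$.

By (4) and the bound $wY/V\le\log^{-3}V$,
$$|\phi(Y)\mathcal L_0w|+|\Gamma(w,\phi(Y))|\le CwR\log V\,\Big(\frac{wY}V+\sqrt{\frac{wY}V}\Big)=o(wR).$$
Since $Z\le Y$ after any jump, it follows that $\mathcal L_0\Theta\le-wR/(8V)$.

At resting states $\mathcal L_1\Theta=0$. At any other state with $Y\le M$, an exchange event raises $\Theta$ by at most $Cw(v+wY)\log V/V$. On $\mathcal B$ we use $v+wY\le CV$. Outside $\mathcal B$ we have $M\ge V^2$, hence $u\ge2V$ and $v+wY\le Cv\le CR/V$. Therefore
$$\mathcal L_1\Theta\le CVw\log V\,(1_{\mathcal B}+R/V^2),$$
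and
$$\mathbf E\,\Theta(X(\tau))+\tfrac18I_{\mathcal F}\le\Theta(X(0))+C\log V\,(I_{\mathcal B}+\lambda I_R).\tag{7}$$

*Step 4: exits from $\mathcal F$.* Use the function $w\chi1_{\mathcal F}$. By (4), $|\mathcal L_0(w\chi)|\le CwR/V$. Reactions never enter $\mathcal F$, and an exchange event cannot lead from $\mathcal Q$ to $\mathcal F$. So $\mathcal L_1(w\chi1_{\mathcal F})\le CVw1_{\mathcal B}$, and
$$I_{\rm ex}\le w(X(0))+C(I_{\mathcal F}+I_{\mathcal B}).\tag{8}$$

Admissibility makes $\Theta(X(0))$ and $w(X(0))$ negligible. Substituting (5) and (6) into (7) gives $I_{\mathcal F}\le\eta(1+I+I_{\mathcal F})$, so $I_{\mathcal F}\le\eta(1+I)$. The remaining bounds follow from (5)–(8). ∎

### 3.3. The averaged generator

For a function $f$ of $m$, put
$$\mathcal Af=(4-2m)f'+\frac{4y^2m}{2+y}f''.\tag{9}$$
The substitution $m=s(4-s)$ turns (9) into the operator of Theorem 2.1(ii).

Define $\hat f(n)=f(m)$ on $\mathcal F$, and $\hat f(n)=\mathbf E^0_nf(m^*)$ elsewhere. Let $\sigma(n)$ be the sign of $M-Y$, or the sign of $u-v$ if $M=Y$. A rotation by one index reverses $\sigma$.

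**Proposition 3.1.** *Let $4K/V\le\alpha\le1$. Suppose that $f\in C^3[0,7]$ is linear on $[4-\delta^2,7]$ and that*
$$|f^{(j)}(m)|\le b\,(m+\alpha)^{-j},\qquad j=1,2,3.$$
*Then $|\hat f-f(m)|\le Cb/(V(m+\alpha))$. There is a rotation-invariant function $r$, vanishing outside $\mathcal Q$, such that*
$$|r|\le C_0\,b\,V^{-1/2}(m+\alpha)^{-3/2}$$
*with an absolute constant $C_0$, and*
$$\mathbf E\int_0^\tau\big|\mathcal L(\epsilon\hat f)-\epsilon\,(\mathcal Af+r)\big|\,dt\le\eta\,b\,(1+I).\tag{10}$$
*This holds with $\epsilon=1$, and also with $\epsilon=\sigma$ when $f(0)=0$.*

*Proof.* Put $\bar z=V(m+\alpha)/4\ge z$. For $n\notin\mathcal F$ let $x=(m^*-m)/(m+\alpha)$. Lemma 3.1(a) gives $\mathbf E^0x^4\le C\bar z^{-2}$. The remainder in the second-order Taylor expansion of $f(m^*)$ about $m$ is at most $Cb|x|^3$ when $x\ge-1/2$. It is at most $Cb\log\bar z$ otherwise. Hence, with an absolute constant,
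$$\hat f(n)-f(m)=\frac{mf''(m)}{2V^2}\,\mathbf E^0J+O(b\bar z^{-3/2}).\tag{11}$$
This proves the first assertion. If $m\ge4-\delta^2/2$, linearity of $f$ bounds the left side by $Cb\,\mathbf E^0(m^*-m)^4$. Thus
$$|\hat f-f(m)|\le Cb\,(w\chi+V^{-2}).\tag{12}$$

We first take $\epsilon=1$ and estimate the generator on $\mathcal G$.

*Resting states.* Let $n=(n_1,0,n_3,0)$. Only the arrivals of $A_2$ and $A_4$ leave $\mathcal Q$, and they do not change $m$. By (3),
$$\mathcal L\hat f=\Big(\frac{|n|}V-2m\Big)f'(m)+O(bV\bar z^{-2})+V\sum_{i=2,4}\big(\hat f(n+e_i)-f(m)\big).$$
If $mf''(m)\ne0$, then $y\ge\delta$, and
$$|n_1-n_3|=2yV+O(V^{2/3}),\qquad\max(n_1,n_3)=(2+y)V+O(V^{2/3}).$$
By Lemma 3.1(b), the two values of $\mathbf E^0J$ add up to $8y^2V/(2+y)+O(V^{3/4})$. With (11) this gives
$$\mathcal L\hat f=\mathcal Af+O(bV\bar z^{-3/2})+O(bV^{3/4}w),$$
where the first error has an absolute constant. Define $r$ by truncating $\mathcal L\hat f-\mathcal Af$ at that first bound. What remains contributes $O(bV^{-1/4}I)$ to (10).

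*Exchange events at other states.* On $\mathcal B$, both $\mathcal L_1\hat f$ and $\mathcal Af$ are $O(bVw)$, so they contribute $O(bI_{\mathcal B})$. At the remaining states $m>4-\delta^2/4$. There, linearity, (3) and (12) give $\mathcal L_1\hat f=\mathcal Af+O(bV^{-1/3})$.

*Reactions.* Outside $\mathcal F$ we have $\mathcal L_0\hat f=0$. On $\mathcal F$, (4) gives $|\mathcal L_0f(m)|\le CbwR/V$, which contributes $O(bI_{\mathcal F})$. The difference between $\mathcal L_0\hat f$ and $\mathcal L_0f(m)$ comes from reactions that leave $\mathcal F$. Their number is at most one more than the number of exchange events. By (12) they contribute at most $Cb\big(I_{\rm ex}+V^{-2}(1+V\mathbf E\tau)\big)$.

Lemma 3.2 now proves (10) for $\epsilon=1$.

Let $f(0)=0$ and $\epsilon=\sigma$. We must account for jumps that change $\sigma$.

- For reactions from outside $\mathcal F$, and for exchange events from $\mathcal Q$, the sign changes only by a jump into a state with $m=0$. There $\hat f=0$, so these jumps add no error.
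- At a state in $\mathcal F\cap\mathcal G$ with $M\ge Y$, we have $M\ge|n|/4$, and hence $Y\le CM/\log^3V$. A reaction at most doubles $Y$, and it either leaves $M$ at least half as large or makes it zero. So it changes $\sigma$ only if it makes $M$ zero. In that case it leaves $\mathcal F$, $z\le C$ and $|\hat f|\le Cb$. These jumps contribute $O(bI_{\rm ex})$.
- An exchange event from $\mathcal G\setminus\mathcal Q$ changes $\sigma$ only if $|M-Y|\le5V$. Again $z\le C$ and $|\hat f|\le Cb$, so these jumps contribute $O(bI_{\mathcal B})$.

Lemma 3.2 completes the proof. ∎

## 4. Bistable behavior from slow exchange

### 4.1. Time spent at small molecule counts

Put $I'=\mathbf E\int_0^\tau Vz^{-5/4}\,dt$.

**Lemma 4.1.** *The constant $K$ can be chosen so that, whenever $\mathbf E\tau=O(\log V)$,*
$$I=O(\log^2V)\qquad\text{and}\qquad I'=O(\log V).$$
*For every fixed $t$, the probability $\mathbf P[\zeta\le t\log V]$ is negligible.*

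*Proof.* Apply Proposition 3.1 with $\delta=1$ and $\alpha=4K/V$, so that $|r|\le C_0bVz^{-3/2}$. For $m\le1$,
$$\mathcal Af=V\big(\partial_z+(z-K)\partial_z^2\big)f+O(b).$$
Take $f_1=\log z+z^{-1/4}$ and $f_2=\log^2z$ on $m\le1$, and continue them smoothly to be constant for $m\ge3$. For $f_1$ we can take $b$ absolute, and for $f_2$ we can take $b=C\log V$. We have
$$\big(\partial_z+(z-K)\partial_z^2\big)f_1=\frac K{z^2}+\frac1{16z^{5/4}}-\frac{5K}{16z^{9/4}}\ge\frac1{16z^{5/4}},$$
$$\big(\partial_z+(z-K)\partial_z^2\big)f_2=\frac{2(z-K)+2K\log z}{z^2}\ge\frac2z.$$
Choose $K$ so large that $|r|\le Vz^{-5/4}/32$ for $f_1$. Dynkin's formula and (10) give
$$I'\le C(\log V+\mathbf E\tau)+\eta(1+I),$$
$$I\le C\log V\,(\log V+\mathbf E\tau+I')+\eta(1+I).$$
These imply the two bounds.

Now take $\tau=\zeta\wedge t\log V$. By Lemma 3.2, $\mathbf E\,\Theta(X(\tau))$ is negligible. If the second condition defining $\mathcal G$ fails, then $\Theta>\log^{-3}V$. Markov's inequality and (1) give the last assertion. ∎

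From now on the right sides in Lemma 3.2 and in (10) are negligible, whenever $\mathbf E\tau=O(\log V)$ and $b=O(1)$.

### 4.2. Diffusion within a pattern

We first fit functions of $s$ into Proposition 3.1. Let $g$ be smooth on $(0,2]$, with $g'(2)=0$. As a function of $m$, it has derivative $g'(s)/(2y)$, which is smooth in $y$ at $y=0$. So its second derivative in $m$ is $O(1/y)$.

Multiply this second derivative by a smooth cutoff that equals 1 for $y\ge2\delta$ and 0 for $y\le\delta$, where $\delta$ is small. Integrating twice, we get a function $g_\delta$ of $m$. It agrees with $g$ for $y\ge2\delta$ and is linear for $m\ge4-\delta^2$. Its first derivative differs from that of $g$ by $O(\delta)$, and the coefficient of $f''$ in (9) is $O(y^2)$. Hence on $\mathcal G$,
$$|g_\delta(m)-g(s)|+|\mathcal Ag_\delta(m)-\mathcal Ag(s)|\le C_g\delta+o(1),\tag{13}$$
with $C_g$ independent of $\delta$.

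Let $\mathcal D=\{g\in C^\infty[0,2]:g'(2)=0\}$. For $g\in\mathcal D$, apply Proposition 3.1 to $g_\delta$ with $\alpha=1$. On $\mathcal G$ we get $|\hat g_\delta-g(s)|\le C_g\delta+o(1)$. Uniformly in $t\le\log V$,
$$\mathbf E\int_0^{t\wedge\zeta}\big|\mathcal L\hat g_\delta-\mathcal Ag(s)\big|\,dt'\le C_g\delta t+o(1)(1+t).\tag{14}$$

*Proof of Theorem 2.1(ii).* By (14) and Lemma 4.1, on bounded time intervals the process
$$g(s(X(t)))-\int_0^t\mathcal Ag(s(X(t')))\,dt',$$
stopped at $\zeta$, is uniformly within $O(\delta)+o(1)$ of a martingale, in mean. Here $\delta$ is arbitrary, $\mathcal Ag$ is bounded, and $\mathcal D$ is a dense subalgebra of $C[0,2]$. The criteria in [7, Theorems 3.9.1 and 3.9.4] give tightness, and every limit solves the martingale problem for $(\mathcal A,\mathcal D)$.

For $\beta>0$ and a polynomial $p$, the equation $(\beta-\mathcal A)g=p$ has a polynomial solution. We can achieve $g'(2)=0$ by adding a multiple of Kummer's function ${}_1F_1(\beta;1;s)$, which solves the homogeneous equation and has positive derivative at 2. So $\beta-\mathcal A$ has dense range on $\mathcal D$. The martingale problem therefore has a unique solution [7, Theorem 4.4.1]. ∎

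### 4.3. Stochastic switching

Fix $\beta>0$, and let $\mathsf e$ be an independent exponential time with mean $\beta^{-1}\log V$. The next lemma says that the system forgets its pattern at small molecule counts.

**Lemma 4.2.** *Fix $K'$. Let $\rho$ be supported on $\mathcal Q\cap\{z\le K'\}$, satisfy $|\rho|\le V$, and change sign under rotation by one index. Then*
$$\Psi(n)=\mathbf E_n\int_0^{\zeta\wedge\mathsf e}\rho\,dt$$
*is bounded uniformly over $n\in\mathcal G$ and large $V$.*

*Proof.* Regard the process as killed at $\zeta\wedge\mathsf e$, and set $\Psi=0$ after killing. The function $\Psi$ changes sign under rotation. Its supremum norm $\|\Psi\|$ is finite, and by the strong Markov property it suffices to bound $\Psi$ on $\mathcal Q\cap\{z\le K'\}$.

From such a state, a *step* lasts until the first visit to $\mathcal Q$ after the next exchange event, or until killing. The integral of $|\rho|$ over a step has mean at most 1. If an arrival would take $|n|$ out of the range allowed by $\mathcal G$, then $|\Psi(n)|\le1+\frac23\|\Psi\|$. Assume that it would not, and put $N=|n|+1$.

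Suppose first that $n=(N-1)e_1$. An arrival of $A_1$ leads to $Ne_1$. An arrival of $A_2$ leads to $Ne_2$ unless the conversion is interrupted. The conversion has mean duration
$$\lambda\sum_{k=1}^{N-1}\frac1{k(N-k)}=O\Big(\frac{\lambda\log V}V\Big),$$
so an interruption has probability $o(1)$. Both outcomes thus have probability at least $1/10$, and $\Psi(Ne_1)=-\Psi(Ne_2)$. Hence
$$|\Psi(n)|\le1+\tfrac45\|\Psi\|.\tag{15}$$

Now let $n=(n_1,0,n_3,0)$ with $n_1\ge n_3\ge1$. Then $n_3$ is bounded in terms of $K'$. We claim that the step ends at $Ne_3$ with probability at least $c=c(K')>0$.

With probability at least $1/9$, the step starts with an arrival of $A_2$. We represent the following reactions by the embedding of Athreya and Karlin [1]. Take a pure death process $N_1(t)$ from $n_1$ and an independent Yule process $N_3(t)$ from $n_3$, both with unit rate per particle. Stop them when $N_1+N_3=N$. Their joint jump chain is that of $(X_1,X_3)$ under $\mathcal L_0$.

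Choose $t_0$ with $8n_3e^{-t_0}=1$. Consider the following event for the unstopped processes:

- $N_3$ does not jump before $t_0$, and $N_3(t)\le2n_3e^{t-t_0}$ for all $t\ge t_0$;
- $N_1(t_0)\le N/4$ and $N_1(\log N)=0$.

By Doob's inequality, the first part has probability at least $e^{-n_3t_0}/2$. The second has probability at least $e^{-1}-o(1)$.

On this event $X_2$ increases up to embedding time $t_0$. It then stays at least $N/2$ until embedding time $\log N$, by which time $A_1$ has disappeared. Finally it decreases to zero, and the chain ends at $Ne_3$.

The first and last phases have mean duration $O(\lambda\log V/V)$ in real time, as above. In the middle phase the mean holding time is at most $2\lambda/(N(X_1+X_3))$, and every reaction lowers $X_1$ or raises $X_3$. So the same bound holds there. An interruption has probability $o(1)$, and the claim follows.

The claim and (15) give $\|\Psi\|\le2+(1-c/5)\|\Psi\|$. ∎

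**Proposition 4.1.** *Start from admissible states with $M\ge V^2/2$, and let $T$ be the first time at which $Y\ge V^2/2$. Then $T/\theta$ converges in law to an exponential variable of mean 1. With probability tending to one, $X(T)$ is admissible.*

*Proof.* Put $\tau=T\wedge\zeta\wedge\mathsf e$ and $q=\mathbf P[T<\mathsf e]$. By Lemma 4.1, $\mathbf P[\zeta\le\mathsf e]\to0$. Therefore
$$\frac{\beta\,\mathbf E\tau}{\log V}=\mathbf P[\tau=\mathsf e]=1-q+o(1).\tag{16}$$

Before $T$ we have $2Y\le v\sqrt Y\le Vv/\sqrt2$. So (3) gives $\mathcal LY\ge Vv/4$, and
$$\mathbf E\int_0^\tau v\,dt\le CV.\tag{17}$$
Before $T$, a state with $\sigma\ne1$ either is resting with $v=|n|$ or belongs to $\mathcal B$. By (17) and Lemma 3.2,
$$\mathbf E\int_0^\tau|1-\sigma|\,dt=O(1).\tag{18}$$

Put $\kappa=1/(1-e^{-2})$, and define $g$ on $(0,2]$, up to a constant, by
$$g'(s)=\frac{\kappa\,(1-e^{s-2})}s.$$
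Then $g'(2)=0$, the function $g-\log s$ is smooth on $[0,2]$, and
$$\mathcal Ag=e^s(se^{-s}g')'=-\kappa.$$
With $\alpha=4K/V$, let $f(m)=g_\delta(m+\alpha)-g_\delta(\alpha)$. This function satisfies the hypotheses of Proposition 3.1, and $f(0)=0$. The shift by $\alpha$ changes the coefficients in (9) by $O(\alpha)$, which produces an error $O(Vz^{-2})$. So by (13), on $\mathcal G$,
$$|\mathcal Af+r+\kappa|\le C_g\delta+o(1)+CVz^{-3/2}.\tag{19}$$

We integrate $\sigma(\mathcal Af+r+\kappa)$ up to $\tau$, splitting the states into three classes.

- On $\{z>K'\}$, the last term in (19) contributes at most $C(K')^{-1/4}I'\le C(K')^{-1/4}\log V$.
- On $\{z\le K'\}\setminus\mathcal Q$, the contribution is $O(I_{\mathcal B})$.
- On $\{z\le K'\}\cap\mathcal Q$, the integrand is a constant times a function $\rho$ as in Lemma 4.2. The expected integral of $\rho$ is $\Psi(X(0))-\mathbf E[\Psi(X(T));T<\zeta\wedge\mathsf e]$, which is bounded.

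Since $K'$ is arbitrary, Dynkin's formula, (10) and (18) give
$$\limsup_{V\to\infty}\frac{\big|\mathbf E[(\sigma\hat f)(X(\tau))]-\hat f(X(0))+\kappa\,\mathbf E\tau\big|}{\log V}\le\frac{C_g\delta}\beta.\tag{20}$$

It remains to evaluate the terms in (20). We have $\hat f=\log V+\log(m+\alpha)+O(1)$. So $\sigma\hat f/\log V$ is $1+o(1)$ at time 0, and it is $-1+o(1)$ at time $T$ on $\{T<\zeta\}$.

Since $Vw=4/(m+\alpha)$, for each $\gamma>0$ the expected time before $\tau$ with $m+\alpha\le V^{-\gamma}$ is at most $V^{-\gamma}I\to0$. Together with (16) and (18), this gives
$$\frac{\mathbf E[(\sigma\hat f)(X(\tau));\tau=\mathsf e]}{\log V}=\frac\beta{\log^2V}\,\mathbf E\int_0^\tau\sigma\hat f\,dt=1-q+o(1).$$
Substitute into (20) and let $\delta\to0$. We obtain $-2q+\kappa(1-q)/\beta\to0$, that is,
$$\mathbf E\,e^{-\beta T/\log V}=q\to\frac{\kappa/2}{\beta+\kappa/2}.$$
Since $\theta=(2/\kappa)\log V$, this is the first assertion.

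For the second, use (1) for the total. Lemma 3.2 and Markov's inequality show that $\Theta(X(T))$ is below a negligible sequence with probability tending to one. The same then holds for $Z/V^2$. ∎

### 4.4. Mean switching time and stationary distribution

**Lemma 4.3.** *Suppose that $||n|-4V|\le V^{3/5}$ and that $V$ is large. With probability at least $1/5$, the state $X(1)$ satisfies*
$$\big||X(1)|-4V\big|\le2V^{3/5},\qquad m\ge1,\qquad Z\le\lambda^{1/4}V^2.$$
*In particular, it is then admissible.*

*Proof.* The first property has probability $1-o(1)$ by (1). By (3),
$$\mathbf E[(MY)(X(1))]\le C(e^{-4/\lambda}+\lambda)V^4,$$
so the third has probability $1-o(1)$. Again by (3), $\mathbf E\,m(X(1))\ge2(1-e^{-2})-o(1)$. Since $m\le|X(1)|^2/(4V^2)$, which tends to 4 in mean, the second property has probability at least $(1-2e^{-2})/3-o(1)$, and $(1-2e^{-2})/3>1/5$. ∎

*Proof of Theorem 2.1(i).* Proposition 4.1 holds along every admissible sequence. So it holds uniformly over states that satisfy given admissible bounds. The strong Markov property and rotation invariance then give independent exponential limits for successive residence times. The assertion about $u-v$ follows from (1) and (17), applied on each residence interval.

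For the mean, start from any state $n$. At time $\log(|n|+V)$ the total is the sum of a binomial and a Poisson variable. It is within $V^{3/5}$ of $4V$ with probability $1-o(1)$, uniformly in $n$. By Lemma 4.3 and Proposition 4.1,
$$\mathbf P_n[T\le C\log(|n|+V)]\ge c>0.$$
At the end of such a trial, $\mathbf E\log(|X|+V)\le C\log V$. Repeating the trial gives $\mathbf E_nT\le C\log(|n|+V)$. For the initial state in the theorem, the Markov property now yields
$$\mathbf E(T_1/\theta-t)_+\le C\,\mathbf P[T_1>t\theta]+o(1).$$
So $T_1/\theta$ is uniformly integrable, and its mean tends to 1. ∎

*Proof of Theorem 2.1(iii).* Let $\varphi\in C^\infty[0,2]$ satisfy $\int_0^2\varphi(s)e^{-s}\,ds=0$. Then $\varphi=\mathcal Ag$, where $g\in\mathcal D$ is given by
$$g'(s)=\frac{e^s}s\int_0^s\varphi(a)e^{-a}\,da.$$
By (14) and Lemma 4.1, from admissible states
$$\mathbf E\int_0^{\log V}\varphi(s(X(t)))\,dt=o(\log V).$$

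Now start from $\pi$. With probability tending to one, the total is within $V^{3/5}$ of $4V$ at all integer times up to $\sqrt{\log V}$. By Lemma 4.3, with probability tending to one the state is admissible at one of these times. The last display therefore also holds in stationarity, and so $\mathbf E_\pi\varphi(s)\to0$.

Thus the limit law of $s$ has density $e^{-s}/(1-e^{-2})$ on $[0,2]$. By Proposition 2.1, every limit of $\pi_V$ is supported on the two patterns, where $s=2-|\xi|$. Rotation permutes the four half-segments transitively, which determines the limit. ∎

## 5. Discussion

The Togashi–Kaneko cycle is bistable in the same sense as the systems of McSweeney and Popovic [13]: on the right time-scale, it reduces to a two-state Markov chain. Its signature differs from both of their cases.

- Each state is a segment, along which the composition keeps fluctuating. The stationary density on it is largest at the ends and has a corner at the midpoint.
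- A switch follows the extinction of the rarer species, after the order of $V\log V$ outbreaks.
- The lifetime exceeds the exchange time $1/D$ by a logarithmic factor. The factor comes from the balance between the drift $1$ and the variance $2s$ of the rarer species near extinction.

Three questions are not settled here. Proposition 2.1 locates the onset of the patterns at $DV$ of order one, but Theorem 2.1 excludes the window in which $DV$ tends to zero only like a power of $1/\log V$, or more slowly. Overlapping outbreaks should then contribute to the limit. Unequal inflow rates should upset the balance near extinction, and we expect powers of $V$ to replace the logarithm. Finally, on a longer even cycle the products over the odd and the even species are still martingales for the reactions, but the motion within a pattern has several dimensions.
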